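\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cent}[2]{{\bf C}_{#1}(#2)}
\newcommand{\norm}[2]{{\bf N}_{#1}(#2)}
\newcommand{\bg}[2]{{\bf B}_{#1}(#2)}
\newcommand{\oh}[2]{{\bf O}_{#1}(#2)}
\newcommand{\zent}[1]{{\bf Z}(#1)}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{Main}{Main Theorem}
\newtheorem*{CorB}{Corollary B}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{On $m$-rational Frobenius groups}
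\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group is $m$-rational if the field of values of each of its irreducible characters has degree dividing $m$ over $\Q$. Pacifici and Vergani classified the $2$-rational Frobenius groups and showed that they are exactly the semi-rational ones. We treat all values of $m$ at once, by computing the least admissible $m$ for an arbitrary Frobenius group from the same invariant of its kernel and of its complement. The formula involves a correction factor for two infinite families and twelve sporadic types of actions, which we determine. We also compute the largest degree of a field of values for every Frobenius group of even order, and we list the Frobenius groups in which all these degrees are at most $3$. Finally, we prove that the Galois actions on the characters and on the classes of a Frobenius group are isomorphic if and only if this holds for the Sylow $2$-subgroup of the kernel. Bounding the degrees by $k$ gives the same condition on characters and on classes for $k\leq 3$, but not for $k=4$. No machine computation is used.
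\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. The rows and the columns of its character table generate the fields $\Q(\chi)$, for $\chi\in\Irr(G)$, and $\Q(x)$, for $x\in G$. We set
$$m(G)=\lcm_{\chi\in\Irr(G)}|\Q(\chi):\Q|,\qquad d(G)=\max_{\chi\in\Irr(G)}|\Q(\chi):\Q|,$$
and we define $m^*(G)$ and $d^*(G)$ in the same way from the fields $\Q(x)$. The group is \emph{$m$-rational} \cite{Tref} if $m(G)$ divides $m$. It is \emph{quadratic rational} \cite{Tent} if $d(G)\leq2$, and \emph{semi-rational} \cite{CD} if $d^*(G)\leq 2$. The conditions $d(G)\leq k$ and $d^*(G)\leq k$ for general $k$ also appear in \cite{Tent} and \cite{CD}.

For Frobenius groups, the rational, inverse semi-rational and semi-rational cases were investigated in \cite{DSh}, \cite{Bac} and \cite{ADD}. Pacifici and Vergani \cite{PV} then obtained, partly with \texttt{GAP}, the list of Frobenius groups with $d(G)\leq2$, and found that $d^*(G)\leq 2$ gives the same list. Their analysis has been carried over to $2$-Frobenius groups, again in degree $2$, in \cite{CDPRV}. Our aim is to remove the restriction on the degree from the Main Theorem of \cite{PV}.

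We first explain the coincidence of the two lists and find where it stops. Call $G$ \emph{balanced} if the Galois actions on $\Irr(G)$ and on the set $\Cl(G)$ of conjugacy classes are permutation isomorphic. Equivalently, some bijection between these sets preserves fields of values. This property was studied by Broshi \cite{Bro}. It holds for inverse semi-rational groups \cite{BCJM} and, more generally, for groups that are both quadratic rational and semi-rational \cite{MV}.

\begin{ThmA}
Let $G$ be a Frobenius group with kernel $K$ and complement $H$.
\begin{enumerate}
\item $G$ is balanced if and only if $\oh2K$ is balanced. In particular, $G$ is balanced if $|K|$ is odd or if $\gcd(|H|,6)>1$.
\item For $k\leq 3$, we have $d(G)\leq k$ if and only if $d^*(G)\leq k$.
\end{enumerate}
On the other hand, there is a Frobenius group $G$ with complement of order $5$ such that $d^*(G)=m^*(G)=4$ and $d(G)=m(G)=8$.
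\end{ThmA}

Our main result needs some notation. We write $C_a$ and $Q_{4a}$ for the cyclic and the dicyclic group of the indicated order, and $\SL_2(5).C_2$ for the double cover of $S_5$ with a unique involution. A non-abelian $p$-group $P$ is a \emph{Camina group} if $xP'$ is a conjugacy class for every $x\in P\setminus P'$.

Given a Frobenius group $G=K\rtimes H$, let $Z$ be the subgroup of those elements of $H$ that act on $K/K'$ as a power map $x\mapsto x^j$, and let $z=|Z|$. We call $G$ \emph{exceptional} if $K$ is a minimal normal subgroup, of order $p^n$ say, and one of the following holds. In each case we attach two integers $\eps,\eps'$ to $G$.
\begin{enumerate}[(a)]
\item $H$ has a cyclic normal subgroup $A=\cent HA$ acting irreducibly on $K$, and some divisor $\delta>1$ of $n$ has these three properties: $\delta z$ divides $p-1$; there is a cyclic subgroup $C\leq H$ of order $\delta z$ with $C\cap A=Z$; and
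$$\frac{p^n-1}{\delta\,(p^{n/\delta}-1)}\quad\text{divides}\quad |A|.$$
Here $\eps=\eps'$ is the largest such $\delta$.
\item $p\equiv1\pmod 4$, $n$ is even, and $H$ has a normal subgroup isomorphic to $Q_{2(p^{n/2}-1)}$. Here $\eps=\eps'=2$.
\item $n=2$, and the data form a column of the following table.
$$\begin{array}{c|ccc|cc|cccccc}
H/Z&A_4&A_4&A_4&S_4&S_4&A_5&A_5&A_5&A_5&A_5&A_5\\ \hline
p&5&7&13&7&17&11&19&29&31&41&61\\
\eps&2&3&1&3&2&5&3&2&1&1&1\\
\eps'&2&3&2&3&2&5&3&2&3&2&2
\end{array}$$
\item $p^n=13^4$ and $H$ is the non-direct product $C_7\rtimes(\SL_2(5).C_2)$. Here $\eps=\eps'=2$.
\end{enumerate}
The values agree where the cases overlap. If $G$ is not exceptional, we set $\eps=\eps'=1$.

\begin{Main}
Let $G$ be a Frobenius group with kernel $K$ and complement $H$.
\begin{enumerate}
\item If every Sylow subgroup of $K$ is abelian or a Camina group, then
$$m(G)=\lcm\Big(m(H),\,\frac{m(K)}{\eps z}\Big).$$
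In all other cases, $m(G)=\lcm(m(H),m(K))$.
\item If $|G|$ is even or $K$ is abelian, then
$$d(G)=\max\Big(d(H),\,\frac{m(K)}{\eps' z}\Big).$$
\end{enumerate}
The same formulas hold with $m^*,d^*$ in place of $m,d$ throughout.
\end{Main}

When $K$ is abelian of exponent $e$, we have $m(K)=\phi(e)$, where $\phi$ is Euler's function; this covers every complement of even order. Also, a bound on $d(G)$ leaves only finitely many complements and finitely many exceptional groups (Remark~\ref{finite}). For non-abelian kernels we keep $m(K)$ as a parameter, just as \cite{PV} does not enumerate the $2$-groups that occur as kernels. When $|G|$ is odd and $K$ is non-abelian, we determine $m(G)$ but not $d(G)$.

As an application we write out the first case beyond \cite{PV}. Let $T_b=Q_8\rtimes C_{3^b}$ and $O_b=T_b.C_2$ be the generalized binary tetrahedral and octahedral groups, so that $T_1=\SL_2(3)$. As in \cite{PV}, let $H_2=C_3\rtimes Q_{16}$, where the action has kernel $Q_8$.

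\begin{CorB}
A Frobenius group $G=K\rtimes H$ satisfies $d(G)\leq3$ (equivalently, $d^*(G)\leq 3$) if and only if one of the following holds.
\begin{enumerate}
\item $H$ is one of the groups
\begin{gather*}
C_2,\ C_4,\ C_6,\ Q_8,\ Q_{12},\ Q_{16},\ Q_{20},\ Q_{24},\ Q_{28},\ Q_{36},\\
C_3\times Q_8,\ H_2,\ \SL_2(3),\ O_1,\ O_2,\ \SL_2(5),\ \SL_2(5).C_2,
\end{gather*}
and, $e$ being the exponent of the abelian group $K$, either
\begin{enumerate}[\upshape(i)]
\item $e\in\{3,5,7,9\}$, or
\item $(e,z)\in\{(13,4),(13,6),(19,6)\}$, or
\item $G$ has the form $C_{13}^2\rtimes Q_{24}$, $C_{13}^2\rtimes Q_{28}$, $C_{13}^2\rtimes\SL_2(3)$, $C_{11}^2\rtimes\SL_2(5)$ or $C_{19}^2\rtimes\SL_2(5)$.
\end{enumerate}
\item $H\cong C_3$ and $K$ is a $2$-group with character values in $\Q(i)$.
\item $H=Z\cong C_3$, and $K$ has exponent $7$ and is abelian or a Camina group.
\end{enumerate}
\end{CorB}

Part (3) also identifies the structure of the kernels in case (2)(b) of the Main Theorem of \cite{PV}. All groups below are finite.

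\section{Some properties of fields of values}

For $x\in G$ put $\bg Gx=\norm G{\gen x}/\cent Gx$ and $d_G(x)=|\Q(x):\Q|$, so that
$$d_G(x)=\phi(|x|)/|\bg Gx|.$$
Note that $d_G(x^i)$ divides $d_G(x)$. A superscript $\#$ removes the trivial element, class or character from a set.

Fix a common multiple $w$ of the orders of the groups under discussion. Let $\Gamma=(\Z/w\Z)^\times=\prod_p\Gamma_p$, where $\Gamma_p$ is the group of units modulo the $p$-part of $w$. If $X$ acts on $N$ by automorphisms, then $(g,j)\in X\times\Gamma$ permutes $N$ by $x\mapsto(x^g)^j$, and hence it permutes $\Cl(N)$ and $\Irr(N)$. We say that $N$ is \emph{$X$-balanced} if these two $(X\times\Gamma)$-sets are isomorphic. By Burnside's theorem on marks, this means that every subgroup of $X\times\Gamma$ has equally many fixed points on both. For cyclic subgroups this is always true, by Brauer's permutation lemma \cite[Theorem 6.32]{Isa}. In particular, the two actions have the same kernel.

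\begin{lemma}\label{criteria}
The group $N$ is $X$-balanced in each of the following cases.
\begin{enumerate}
\item $N$ is cyclic, or a direct product of $X$-invariant $X$-balanced subgroups.
\item The group induced by $X\times\Gamma$ on $\Cl(N)$ is cyclic, or it is generated by a transposition $\tau$ and a permutation $\gamma$ fixing both points moved by $\tau$.
\item $X=1$ and $N$ is a $2$-group of class at most $2$.
\item $N$ is a $p$-group with $p$ odd, and $N\rtimes X$ is a Frobenius group with kernel $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $N$ is cyclic, both sets are, under ${\rm Aut}(N)$, the union of the sets $(\Z/a\Z)^\times$ over the divisors $a$ of $|N|$. The claim on products is clear.

(2) The cyclic case is Brauer's lemma. In the other case, $\tau$ is a transposition on $\Irr(N)$ too, and it commutes with $\gamma$. Since $\gamma\tau$ has fewer fixed points than $\gamma$, the two characters moved by $\tau$ are fixed by $\gamma$. After deleting the two pairs we are left with isomorphic $\gen\gamma$-sets.

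(3) The elements $x$ and $x^j$ are conjugate exactly when $x^{j-1}$ lies in the subgroup $[x,N]$. Each $\chi\in\Irr(N)$ vanishes off $\zent\chi$, where it is a multiple of a linear character. So in both actions every stabilizer in $\Gamma_2$ has the form $\{j\equiv1\bmod 2^a\}$. A non-cyclic subgroup of $\Gamma_2$ contains some $j\equiv3\pmod4$, and therefore has the same fixed points as $j$.

(4) The stabilizer in $X\times\Gamma_p$ of a non-trivial class or character meets $X$ trivially, so it embeds in the cyclic group $\Gamma_p$. Thus a non-cyclic subgroup of $X\times\Gamma_p$ has exactly one fixed point on each set.
\end{proof}

From now on $G=K\rtimes H$ is a Frobenius group. Recall that $K$ is nilpotent, that it is abelian if $|H|$ is even, and that it has class at most $2$ if $3$ divides $|H|$ (see \cite{Neu}). Inclusion, inflation and induction give isomorphisms of $\Gamma$-sets
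\begin{equation}\label{split}
\Cl(G)\cong\Cl(H)\sqcup\Cl(K)^\#/H,\qquad \Irr(G)\cong\Irr(H)\sqcup\Irr(K)^\#/H.
\end{equation}
For $x\in K^\#$, let $H(x)$ be the stabilizer in $H$ of the $K$-conjugacy class of $\gen x$, and set
$$s(G)=\gcd\{|H(x)|: x\in K^\#\}.$$
Since $H(x)\cong\norm G{\gen x}K/K$ and $\cent Gx\leq K$, we have $H(x)\cong\bg Gx/\bg Kx$, whence
\begin{equation}\label{degree}
d_G(x)=d_K(x)/|H(x)|.
\end{equation}
Also $H(x)\leq H(x^i)$ whenever $x^i\neq1$. It follows that $H(x)$ is \emph{cyclic, of order dividing $p-1$ for every prime divisor $p$ of $|x|$}.

\begin{proposition}\label{reduction}
We have $m^*(G)=\lcm(m^*(H),m^*(K)/s(G))$. If $|K|$ is even, then $s(G)=1$,
$$m(G)=\lcm(m(H),m(K)),\qquad d(G)=\max(d(H),m(K)),$$
and likewise for $m^*$ and $d^*$.
\end{proposition}

\begin{proof}
Call $x\in K$ full if its order is divisible by every prime in $\pi(K)$. Every element of $K$ is a power of a full one, so full elements suffice to compute both $s(G)$ and $\lcm_{x\in K}d_G(x)$. For full $x$, the number $d_K(x)$ is a product of factors $(p-1)p^{a}$, one for each $p\in\pi(K)$, depending only on the $p$-part of $x$. Hence $m^*(K)/d_K(x)$ is a $\pi(K)$-number, equal to $1$ for a suitable full $x$. As $|H(x)|$ is coprime to $|K|$, the first claim follows from \eqref{split} and \eqref{degree}.

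Let $|K|$ be even. Then $H(x)=1$ for full $x$, which gives the starred formulas. In a $p$-group the degrees of the fields of values are linearly ordered by divisibility. So there is $\theta\in\Irr(K)$ with $|\Q(\theta):\Q|=m(K)$ whose component $\theta_2\in\Irr(\oh2K)$ is non-trivial. If $\theta^h$ is a Galois conjugate of $\theta$ for some $h\in H$, then $h$ fixes $\theta_2$, because $h$ has odd order and $\Gamma_2$ is a $2$-group. So $h=1$, and $\Q(\theta^G)=\Q(\theta)$. Since $\Q(\eta^G)\subseteq\Q(\eta)$ for all $\eta\in\Irr(K)$, we are done.
\end{proof}

\section{Complements of Frobenius groups}

We use the following facts on a Frobenius complement $H$ (see \cite[Section 18]{Pas}). Its Sylow subgroups are cyclic or generalized quaternion, its subgroups of order a product of two primes are cyclic, and it has at most one involution. If $H$ is non-solvable, it has a subgroup $\SL_2(5)\times M$ of index at most $2$, with $|M|$ coprime to $30$.

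\begin{lemma}\label{structure}
A Frobenius complement $H$ has a cyclic normal subgroup $A$ for which one of the following holds.
\begin{enumerate}[\upshape(I)]
\item $\cent HA=A$.
\item There is $R\unlhd H$ such that, with $\overline H=H/\cent HR$, either $R\cong Q_8$ and $\overline H\in\{A_4,S_4\}$, or $R\cong\SL_2(5)$ and $\overline H\in\{A_5,S_5\}$. Moreover $\cent HR=\zent R\times M$ with $|M|$ odd, $A=\cent MA$, and $[M,H]\leq A$.
\end{enumerate}
In both cases, every element of prime order centralizes $A$. If {\rm(II)} holds and $M$ is a $3$-group, then $H$ is one of $T_b$, $O_b$, $\SL_2(5)$, $\SL_2(5).C_2$.
\end{lemma}

\begin{proof}
A subgroup $R$ with $\overline H$ as in (II) exists if $H$ is non-solvable, and also if $\oh2H\cong Q_8$ and $H$ is transitive on its cyclic subgroups of order $4$. Then $\zent R$ is a Sylow $2$-subgroup of $\cent HR$, so it is a direct factor. Take for $A$ the Fitting subgroup of $M$. Since $H'$ centralizes $A$, we get $[M,H]\leq\cent MA=A$. If $M$ is a $3$-group, then either $H$ is non-solvable and $M=1$, or the preimage of $A_4$ is $T_b$; this gives the last assertion.

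In the remaining cases $H$ is solvable and its Fitting subgroup $F$ has a cyclic subgroup $A=\cent FA$ of index at most $2$ which is normal in $H$. As $\cent HA$ centralizes $A$ and $F/A$, it is abelian modulo its central subgroup $\cent HF\leq A$. So it is nilpotent, lies in $F$, and equals $A$.

Finally, let $h$ have prime order $q$. If $q$ divides $|A|$ then $h\in A$. Otherwise $h$ centralizes all subgroups of prime order of $A$, and hence $A$ by coprime action.
\end{proof}

The next result says in particular that Frobenius complements are balanced. The stronger statement is needed for the induction.

\begin{proposition}\label{complement}
If $H$ is a Frobenius complement and $H'\leq N\leq H$, then $N$ is $H$-balanced.
\end{proposition}

\begin{proof}
We use induction on $|H|$. Suppose first that $H=P\rtimes L$, where $P\neq1$ is a Sylow subgroup of odd order. Put $P_0=N\cap P$, $N_1=N\cap L$ and $N_0=\cent{N_1}P$. Then $N=P_0N_1$, and $N_1/N_0$ acts fixed-point freely on the cyclic group $P$. Either $P\leq N$ or $P$ centralizes $N$, so $P$ acts trivially on $\Cl(N)$ and $\Irr(N)$. As $(L\times\Gamma)$-sets,
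\begin{align*}
\Cl(N)&\cong\Cl(N_1)\sqcup\big(P_0^\#\times\Cl(N_0)\big)/N_1,\\
\Irr(N)&\cong\Irr(N_1)\sqcup\big(\Irr(P_0)^\#\times\Irr(N_0)\big)/N_1,
\end{align*}
the latter by the Clifford correspondence. Both $N_0$ and $N_1$ contain $L'$, so induction and Lemma~\ref{criteria}(1) apply.

Suppose that there is no such $P$. In case (I), $H$ is supersolvable, hence a $2$-group. In case (II), $M$ is a $3$-group, since its Sylow subgroup for the largest prime is normal in $H$. We may assume that $N$ is not cyclic, and we check the hypotheses of Lemma~\ref{criteria}(1) or (2) in each remaining case.

If $H$ is generalized quaternion, so is $N$, and $|H:N|\leq2$. The group $\Gamma$ acts on $\Cl(N)$ through the cyclic group $\Gamma_2/\gen{-1}$ and fixes the two classes outside a cyclic subgroup of index $2$. An element of $H\setminus N$ interchanges these two classes and fixes the others.

If $H$ is $T_b$ or $O_b$, then $N=T_b$, or $N=H=O_b$, or $H=T_b$ and $N=Q_8\times C_{3^c}$. In the last case $H\times\Gamma$ induces a group of order $3$ on $\Cl(Q_8)$. A class of $T_b$ is determined by its image in $T_b/Q_8$ and by the order of its $2$-part, so $H\times\Gamma$ acts on $\Cl(T_b)$ through the cyclic group ${\rm Aut}(C_{3^b})$. The elements of $O_b\setminus T_b$ invert $M$, so their classes correspond to those of $O_1\setminus T_1$: one of elements of order $4$ and two of elements of order $8$. Thus $\Gamma_3$ moves only classes of $O_b$ inside $T_b$, and $\Gamma_2$ moves at most the two classes of elements of order $8$.

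If $N=\SL_2(5)$, the only classes that can move are the two of elements of order $5$ and their products with the involution, so the induced group has order $2$. If $N=H=\SL_2(5).C_2$, the only classes that can move are the two of elements of order $8$ and the two of elements of order $12$.
\end{proof}

\begin{proposition}\label{three}
A Frobenius complement $H$ has $d(H)\leq3$ if and only if it is $C_3$ or one of the groups in Corollary~{\rm B(1)}.
\end{proposition}

\begin{proof}
By Proposition~\ref{complement} we may work with classes. Assume $d(H)\leq 3$, so that the exponent of $H/H'$ divides $4$ or $6$. Suppose that an odd prime $q$ divides $|H:\cent HA|$. A Sylow $q$-subgroup then has order at least $q^2$ by Lemma~\ref{structure}. Being cyclic and not contained in $H'$, it meets $H'$ trivially by transfer, a contradiction. So $H/\cent HA$ is a $2$-group.

In case (I) we get $H=B\rtimes Q$, with $B$ cyclic of odd order and $Q\in\{1,C_2,C_4,Q_8,Q_{16}\}$. If $Q$ is cyclic, then either $H$ is cyclic or $H\cong Q_{4|B|}$ with $\phi(|B|)\leq6$. Let $Q$ be non-cyclic, and let $\gen y\neq1$ be a Sylow subgroup of $B$. Then $|Q:\cent Qy|\leq2$, so $\cent Qy$ contains a maximal cyclic subgroup $\gen x$ of $Q$. For every such $x$ we have $d_H(xy)=\phi(|x|)\phi(|y|)/2$, which forces $|x|=4$ and $|y|=3$. Thus $H$ is $C_3\times Q_8$, $Q_{24}$ or $H_2$.

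In case (II) we get $M=A$, and the preimage $H_0$ of $A_4$ or $A_5$ centralizes $A$. Suppose that $y\in A$ has prime order $\ell\geq5$. If $H$ is solvable, take $x$ of order $3$; it is not inverted in $H_0$, because $3$ divides $|H_0:H_0'|$, so $|\bg H{xy}|\leq2$. Otherwise take $x\in R$ of order $5$; then $|\bg H{xy}|\leq4$. Either way $d_H(xy)\geq\ell-1>3$. So $H$ is one of $T_b$, $O_b$, $\SL_2(5)$, $\SL_2(5).C_2$. The classes described in the previous proof show that $d(H)$ equals $2\cdot3^{b-1}$, $\max(2,3^{b-1})$, $2$ and $2$, respectively.

For the converse, it remains to note that $d(Q_{4a})\leq\max(2,\phi(2a)/2)$, and that $C_3\times Q_8$ and $H_2$ are semi-rational.
\end{proof}

\section{A proof of Theorem A}

We begin with the $2$-group behind the last assertion of the theorem.

\begin{proposition}\label{example}
There is a group $S$ of order $2^{16}$, with a fixed-point-free automorphism of order $5$, such that $m^*(S)=2$ and $m(S)=4$.
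\end{proposition}

\begin{proof}
We obtain $S$ as a central product of two groups $P_1$ and $P_2$.

\emph{The group $P_1$.} Let $D$ be dihedral of order $16$, with rotation subgroup $\gen\rho$. Identify $D/\gen{\rho^2}$ with the additive group of $\F_4=\{0,1,\omega,\omega^2\}$ so that $\rho\mapsto1$. Index coordinates by $\Z/5\Z$, and let $\alpha$ be the cyclic shift of $D^5$ and of $\F_4^5$. The space
$$V=\{v\in\F_4^5: v_{i-1}+v_{i+1}=\omega v_i\text{ for all }i\}$$
has $15$ non-zero vectors, namely the shifts of
$$c=(0,1,\omega,\omega,1),\qquad \omega c=(0,\omega,\omega^2,\omega^2,\omega),\qquad\omega^2c=(0,\omega^2,1,1,\omega^2).$$
Let $E\leq D^5$ be the preimage of $V$, and let $E_0=\{(\rho^{2a_i})_i:\sum a_i\text{ even}\}$. Each vector of $V$ has an even number of entries equal to $1$, so $E_0$ contains all squares of $E$. Thus $E/E_0$ is elementary abelian, and $E_1/E_0=[E/E_0,\alpha]$ maps isomorphically onto $V$. Let $P_1$ be the quotient of $E_1$ by $\gen{(\rho^4,\dots,\rho^4)}$, and let $Y\leq\zent{P_1}$ be the image of $\gen{\rho^4}^5$. The factors $E_1/E_0$, $E_0/\gen{\rho^4}^5$ and $Y$ have order $16$, and $\alpha$ is fixed-point free on each of them, hence on $P_1$.

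We claim that every $x\in E_1$ of order $8$ is real. Up to a shift, $x$ lies over $c$ or $\omega^2c$. Choose $g\in E_1$ over $(\omega^2,\omega,0,\omega,\omega^2)$ or $(\omega,0,\omega,\omega^2,\omega^2)$, respectively. Where $x_i$ is a rotation, $g_i$ is a reflection and inverts it. Where $x_i$ is a reflection, $g_i\in\gen{x_i,\rho^2}$ sends it to $x_i$ or $x_i\rho^4$. An unwanted factor $\rho^4$ is removed by conjugating with the element of $E_0$ that has $\rho^2$ in positions $0$ and $i$ and is trivial elsewhere. This proves the claim. All other elements of $E_1$ have their square in $\gen{\rho^4}^5$. Hence $P_1$ is semi-rational and $P_1/Y$ is rational.

Let $\chi\in\Irr(D)$ be faithful. The first two coordinates map $V$ onto $\F_4^2$, and so they map $E_1$ onto $D\times D$. Therefore $\psi_1(x)=\chi(x_0)\chi(x_1)$ defines an irreducible character of $P_1$. It takes the value $2\sqrt2$ and lies over a non-trivial $\nu\in\Irr(Y)$.

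\emph{The group $P_2$.} Let $\Tr$ be the trace from $\F_{16}$ to $\F_2$. Choose $\beta,\zeta\in\F_{16}$ with $\Tr(\beta)=1$ and $\zeta$ of order $5$. Let $P_2=\F_{16}\times\F_{16}$, with product
$$(u,y)(u',y')=(u+u',\ y+y'+u^2u'+\beta u^4u'^4).$$
It has the fixed-point-free automorphism $\alpha:(u,y)\mapsto(\zeta u,\zeta^3y)$ and the central subgroup $Y_2=0\times\F_{16}$. If $g=(u,y)$ with $u\neq0$, then
$$[g,P_2]=\{(0,u^2u'+uu'^2):u'\in\F_{16}\}=0\times u^3\ker(\Tr)$$
has index $2$ in $Y_2$. Let $\psi_2\in\Irr(P_2)$ lie over $\nu_2=(-1)^{\Tr}\in\Irr(Y_2)$. The element $(1,0)$ is central modulo $\ker\nu_2$, and its square $(0,1+\beta)$ is not in $\ker\nu_2$. So $\psi_2$ takes the value $\pm i\psi_2(1)$ on it.

\emph{The central product.} Both $Y$ and $Y_2$ are copies of the non-trivial irreducible $\F_2\gen\alpha$-module, whose automorphism group $\F_{16}^\times$ is transitive on its non-trivial characters. Identify them, compatibly with $\alpha$, so that $\nu=\nu_2$. The resulting central product $S=P_1P_2$ has order $2^{16}$ and exponent $8$, and $\alpha$ is fixed-point free on it. The irreducible character $\psi_1\psi_2$ has field of values $\Q(\sqrt2,i)$, so $m(S)=4$.

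The elements of $P_1$ are semi-rational. If $g\in S\setminus P_1$, then $[g,P_2]$ has index $2$ in $Y$, so $gY$ meets at most two classes of $S$. Since $S/Y\cong P_1/Y\times C_2^4$ is rational, every generator of $\gen g$ is conjugate to an element of $gY$. Thus $S$ is semi-rational and not rational, that is, $m^*(S)=2$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Write $K=S\times U$ with $S=\oh2K$. By Lemma~\ref{criteria}, $U$ is $H$-balanced. By \eqref{split} and Proposition~\ref{complement}, $G$ is balanced if and only if
\begin{equation}\label{kernelpart}
\Cl(K)^\#/H\cong\Irr(K)^\#/H\quad\text{as $\Gamma$-sets}.
\end{equation}
This holds if $S=1$, so assume $S\neq1$; then $|H|$ is odd. The stabilizer in $H\times\Gamma_2$ of a non-trivial class or character of $S$ meets $H$ trivially, so it is a $2$-group and lies in $\Gamma_2$. Hence, as $(H\times\Gamma)$-sets,
$$\Cl(S)^\#\cong H\times\Omega,\qquad\Irr(S)^\#\cong H\times\Omega',$$
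where $\Omega=\Cl(S)^\#/H$ and $\Omega'=\Irr(S)^\#/H$. If $S$ is balanced then $\Omega\cong\Omega'$, so $S$ and $K$ are $H$-balanced and \eqref{kernelpart} follows. Conversely, the odd order group $UH$ has no non-trivial real class or real irreducible character. So the fixed points of $\prod_{p>2}\Gamma_p$ on the two sides of \eqref{kernelpart} are $\Omega$ and $\Omega'$, and \eqref{kernelpart} implies that $S$ is balanced. If $\gcd(|H|,6)>1$, then $S$ has class at most $2$ and Lemma~\ref{criteria}(3) applies. This proves (1).

If $\gcd(|H|,6)=1$, then $G$ has a quotient of prime order at least $5$, so $d(G)$ and $d^*(G)$ are both at least $4$. Together with (1), this gives (2).

Finally, take $S$ as in Proposition~\ref{example}, $K=S\times C_3^4$ and $G=K\rtimes C_5$, with $C_5$ irreducible on $C_3^4$. Then $m^*(K)=4$ and $m(K)=8$, and Proposition~\ref{reduction} yields the stated values.
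\end{proof}

\section{On Frobenius groups with abelian kernel}

In this section $K$ is abelian, so $H(x)=\norm H{\gen x}\geq Z$ for all $x\in K^\#$. We determine when equality is attained. This is closely related to the eigenvalue property of \cite{FS}. In degree $2$, the role of $Z$ for kernels that are direct powers of a module was observed in \cite[Lemma 4.4]{Bac} and \cite[Section 4]{PV}.

Let $C\leq H$ be cyclic and let $L\leq K$ be $C$-invariant. By coprimality, the image of $\Z C$ in ${\rm End}(L)$ is a direct product of Galois rings, and the ideals of each factor form a chain. So some $y\in L$ has the same annihilator in $\Z C$ as $L$; we call $y$ \emph{$C$-generic in $L$}. Its order is the exponent of $L$, and if $y^c=y^j$ with $c\in C$, then $c$ acts on all of $L$ as the $j$th power map.

\begin{proposition}\label{nonminimal}
If $K$ is abelian of exponent $e$ and is not a minimal normal subgroup of $G$, then $H(x)=Z$ for some $x\in K$ of order $e$.
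\end{proposition}

\begin{proof}
Suppose that $K=K_1\times K_2$ with non-trivial $H$-invariant factors. Choose a $\zent H$-generic $x_1\in K_1$, then an $H(x_1)$-generic $x_2\in K_2$, and put $x=x_1x_2$. If $x^h=x^j$, then $h\in H(x_1)$, so $h$ is the $j$th power map on $K_2$. As $H$ is faithful on $K_2$, this forces $h\in\zent H$. So $h$ is the $j$th power map on $K_1$ as well.

Otherwise $K$ is a $p$-group, and $e>p$ by Maschke's theorem. Take $y$ of order $e$ and let $C=H(y^p)$. As $|C|$ divides $p-1$, $K$ is a direct product of non-trivial eigenspaces $K_0,\dots,K_t$ for distinct homomorphisms $\lambda_i:C\to(\Z/e\Z)^\times$, with $y^p\in K_0$, say. Let $x_0$ be the component of $y$ in $K_0$, choose $x_i\in K_i$ of order $p$ for $i\geq1$, and put $x=x_0x_1\cdots x_t$. Then $x^p=y^p$, so $H(x)\leq C$. For $h\in H(x)$, the values $\lambda_i(h)$ are congruent modulo $p$. Having order prime to $p$, they are equal, and $h\in Z$.
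\end{proof}

\begin{theorem}\label{minimal}
If $K$ is a minimal normal subgroup of $G$, then the indices $|H(x):Z|$, for $x\in K^\#$, have greatest common divisor $\eps$ and minimum $\eps'$. In type {\rm(a)}, every prime divisor of $\eps$ divides $z$.
\end{theorem}

\begin{proof}
We write $K$ additively as $V=\F_p^n$, so that $Z=H\cap\F_p^\times$ inside ${\rm GL}(V)$. For $X\leq H$ put $\widetilde X=X\F_p^\times$. The stabilizer $\widetilde H_v$ of $v\neq0$ is isomorphic to $H(v)/Z$; we call $v$ \emph{regular} if it is trivial. We must show that $G$ is exceptional when there is no regular vector, and that the stated values are correct for exceptional groups.

Eigenvectors are understood to be non-zero vectors of $V$. Since $H(v)$ is cyclic, distinct subgroups of the same order have no common eigenvector. Setting $N=p^{n/2}$, we deduce two facts.
\begin{enumerate}
\item[(E1)] If $\gen h$ is not normal in $H$, its eigenspaces have dimension at most $n/2$. By convexity, $h$ then has at most $2(N-1)$ eigenvectors.
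\item[(E2)] Suppose that $p\equiv1\pmod4$, that $H$ contains $Q_8$, and that $H$ has at least $(N+1)/2$ cyclic subgroups of order $4$. Then every $|H(v):Z|$ is even. Indeed $4\nmid z$, and an element of order $4$ is conjugate to its inverse, so it has two eigenspaces of size $N$; these eigenspaces cover $V$.
\end{enumerate}

Take $A$ as in Lemma~\ref{structure}, and let $W_1,\dots,W_t$ be the homogeneous components of $V$ as an $A$-module. They have a common stabilizer $T\geq\cent HA$, and the abelian group $H/T$ permutes them regularly. In case (I) each $W_i$ is irreducible under $A$. Indeed, over $\overline{\F}_p$ the module $V$ is a sum of non-isomorphic irreducible modules, each induced from a faithful character of $A=\cent HA$, so its restriction to $A$ is multiplicity free.

\smallskip
\emph{Step 1: if $t\geq3$, there is a regular vector.} Choose a $\zent T$-generic $w_1\in W_1$ and $H(w_1)$-generic vectors $w_i\in W_i$ for $1<i<t$. Let $v=w_1+\dots+w_{t-1}$ and $h\in H(v)$. Then $h$ stabilizes $W_t$, so $h\in T$. As in Proposition~\ref{nonminimal}, $h$ lies in $\zent T$ and is scalar on $W_1\oplus\dots\oplus W_{t-1}$. Since $\zent T$ is cyclic, $\gen h\unlhd H$, and its homogeneous components have equal dimensions. One of them has dimension greater than $n/2$, so $h\in Z$.

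\smallskip
\emph{Step 2: case {\rm(I)} with $t=1$.} This step applies to any $A$ as in (a). It refines, in our setting, Turull's criterion for regular orbits of semilinear groups (\cite{Tur}; see also \cite[Section 2]{KY}).

Identify $V$ with $F=\F_{p^n}$, so that $\widetilde H$ acts semilinearly and $\widetilde A=\widetilde H\cap F^\times$. The cyclic group $\widetilde H/\widetilde A$ acts by affine maps on the cyclic group $F^\times/\widetilde A$, and the stabilizer of $v\widetilde A$ is isomorphic to $\widetilde H_v$. It is well known that an affine permutation $x\mapsto ax+b$ of a cyclic group has a cycle whose length is its order. (It suffices to consider $\Z/\ell^c\Z$ with $\ell$ prime. If $a\equiv1\pmod\ell$, the order is a power of $\ell$; otherwise the map is conjugate to $x\mapsto ax$.) So some stabilizer is the kernel of the action, and the minimum $\mu$ of the numbers $|\widetilde H_v|$ divides all of them. We claim that $\delta>1$ divides $\mu$ if and only if it has the properties in (a).

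If $\delta\mid\mu$, the first two properties hold, with $C\leq H(v)$. So we may assume them in both directions. Then $\delta$ divides $n$. The elements of prime order lie in $A$, so every prime divisor of $\delta$ divides $z$; in particular $4\mid p-1$ if $\delta$ is even. Put $r=p^{n/\delta}$. The group $L=\{v^{1-r}:v\in F^\times\}$ has order $(r^\delta-1)/(r-1)$, which by lifting the exponent equals $\delta u$ with $u$ coprime to $p-1$. Thus the third property, that $u$ divides $|A|$, is equivalent to $L\leq\widetilde A$.

Now $\delta$ divides $|\widetilde H_v|$ exactly when $\widetilde H$ contains the map $x\mapsto v^{1-r}x^r$. This happens for at least one $v$, namely an eigenvector of $C$. So it happens for all $v$ if and only if $L\leq\widetilde A$. This proves the claim, and the last assertion of the theorem.

\smallskip
\emph{Step 3: case {\rm(I)} with $t=2$.} Assume that there is no regular vector; we show that (b) holds. Proposition~\ref{nonminimal}, applied to $T$, gives $v$ with $T\cap H(v)=Z$, so $|H(v):Z|=2$. Hence $z$ is even and $p\equiv1\pmod4$.

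Identify each $W_i$ with $\F_N$. Then $\widetilde T$ acts semilinearly, and an element is linear on either $W_i$ only if it lies in $\widetilde A$. Fix $w_1\in W_1^\#$. If an element of prime order $q$ of the cyclic group $\widetilde T_{w_1}$ fixes a vector of $W_2^\#$, it is not in $\widetilde A$. So $q$ divides $n/2$, and the element fixes $N^{1/q}-1$ such vectors. The proportion of $w_2\in W_2^\#$ with $\widetilde T_{w_1+w_2}\neq1$ is therefore less than $\sum_{i\geq1}p^{-i}\leq1/4$. For every other $w_2$, the vector $w_1+w_2$ is fixed by an involution $\iota\in\widetilde H\setminus\widetilde T$, and $w_2=\iota w_1$. Hence $\widetilde H\setminus\widetilde T$ contains more than $\frac34(N-1)$ involutions.

For such an $\iota$, the involutions in $\iota\widetilde A$ form the set $\iota U_\iota$, where $U_\iota=\{a\in\widetilde A:a^\iota=a^{-1}\}$. This subgroup is faithful on $W_1$, so it is cyclic of order dividing $N-1$. The abelian group $\widetilde H/\widetilde A\cong H/A$ has at most three involutions, so at most two cosets $\iota\widetilde A$ occur.

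Suppose that two occur, represented by $\iota$ and $\kappa$. Then $N=r^2$ with $r\equiv1\pmod4$, and $\iota\kappa\in\widetilde T$ acts on $\widetilde A$ as the $r$th power map. It centralizes or inverts $\oh2A$, so $|\oh2A|$ divides $r-1$. Hence $|U_\iota|$ and $|U_\kappa|$ divide $(N-1)/2$. Let $\ell$ be an odd prime divisor of $r+1$. The Sylow $\ell$-subgroup of $\widetilde A$ is cyclic and inverted by $\iota\kappa$, so $\ell$ does not divide both $|U_\iota|$ and $|U_\kappa|$. Thus $|U_\iota|+|U_\kappa|\leq(\frac12+\frac16)(N-1)$, which is too small.

So the involutions in $\widetilde H\setminus\widetilde T$ form a single set $\iota U$, with $|U|=N-1$. Choose a $2$-element $h\in H\cap\iota\F_p^\times$. It inverts an element of order $4$ of $U$, so it does not centralize $\oh2A$. Hence $\gen{\oh2A,h}$ is generalized quaternion, $h^2=-1$, and $h$ inverts $\oh2A$. If $a\lambda\in U$ with $a\in\oh2A$ and $\lambda$ a scalar, it follows that $\lambda=\pm1$; thus $\oh2U\leq H$. The odd part of $U$ lies in $[U,h]\leq H'$. So $\gen{U,h}\cong Q_{2(N-1)}$ is a subgroup of $H$. It is normal, being generated by $hU$, a scalar multiple of the normal set $\iota U$. This is (b).

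Conversely, assume (b). The group $Q_{2(N-1)}$ has $(N+1)/2$ cyclic subgroups of order $4$, so all the indices $|H(v):Z|$ are even by (E2). If $N=5$, they equal $2$ because $|H(v)|$ divides $4$. If $N>5$, then $Q_{2(N-1)}$ has a characteristic cyclic subgroup of order $4$. Its centralizer has index $2$ in $H$ and is reducible on $V$, so Proposition~\ref{nonminimal} gives $v$ with $|H(v):Z|\leq2$.

\smallskip
It remains to treat case (II) with $t\leq2$. Here $p\geq5$. Each $W_i$ is a vector space over the field $F$ generated by the action of $A$, and its dimension is even because $Q_8\leq R$ acts $F$-linearly and fixed-point freely. So $n$ is even and $N$ is a power of $|F|^t$.

\smallskip
\emph{Step 4: case {\rm(II)} with $n=2$.} Now $\cent HR=Z$, and $H/Z$ is a $p'$-subgroup of ${\rm PGL}_2(p)$, hence is $A_4$, $S_4$ or $A_5$. On the projective line over $\overline{\F}_p$ each of these groups has exactly three non-regular orbits, of lengths
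$$(4,4,6),\qquad(6,8,12),\qquad(12,20,30),$$
respectively. If there is no regular vector, $p+1$ is a sum of some of the three lengths. For $S_4$ we also know that $16$ divides $|H|$, and hence $p^2-1$. This leaves exactly the primes in (c). Conversely, for these primes the only possible decompositions of $p+1$ into orbit lengths are, in the order of the table,
$$6,\quad 4+4,\quad 4+4+6;\qquad 8,\quad 6+12;$$
$$12,\quad 20,\quad 30,\quad 12+20,\quad 12+30,\quad 12+20+30.$$
The corresponding stabilizers give the listed values of $\eps$ and $\eps'$.

\smallskip
\emph{Step 5: case {\rm(II)} with $n\geq4$.} Assume that there is no regular vector. Then each $v\neq0$ is an eigenvector of a cyclic $q$-subgroup $\gen h$ containing $\oh qZ$ with index $q$, for some prime $q$, and $|h|$ divides $p-1$.

For fixed $q$, all such subgroups with the same image in $\overline H$ as $\gen h$ lie in $M\gen h$ and are conjugate there, by Sylow's theorem. Since $A\gen h\unlhd M\gen h$, there are at most $|A:\cent Ah|$ of them. We distinguish four kinds of subgroups $\gen h$.

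(i) $h\in A$. Then $h$ is scalar on each $W_i$ but not on $V$. So $t=2$, and the eigenvectors of all these subgroups are among the $2(N-1)$ vectors of $W_1^\#\cup W_2^\#$.

(ii) $q$ is odd and $h\notin\cent HA$. Then $|h|\geq q^2$, so $p\geq19$. The element $h$ stabilizes each $W_i$ and induces an automorphism of order $q$ on $F$; write $|F|=r^q$. Thus $|A:\cent Ah|\leq(r^q-1)/(r-1)$. The image of $\gen h$ in $\overline H$ is trivial unless $q=3$ and $R\cong Q_8$, so at most four images occur for each $q$. Moreover $h$ has at most $q$ eigenvalues and, being semilinear, has eigenspaces of size at most $y=|V|^{1/q}\geq r^2$. The proportion of $V^\#$ covered for this $q$ is at most
$$4q\,\frac{r^q-1}{r-1}\cdot\frac{y-1}{y^q-1}\leq4q\,\frac{r+1}{r^q+1}\leq\frac{80q}{19^q}.$$
The sum over all odd primes $q$ is less than $1/25$.

(iii) $q$ is odd and $h\in\cent HA\setminus A$. Then $h\notin M$, so the image of $\gen h$ has order $q$ and determines $\gen h$. If $R\cong Q_8$, there are at most $4$ such subgroups. Otherwise there are at most $10$ with $q=3$ and $6$ with $q=5$.

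(iv) $q=2$, so $|h|=4$. If the image of $h$ is an even permutation, then $h\in R$; this gives $3$ or $15$ subgroups. Otherwise the image is one of $6$ or $10$ transpositions, and each accounts for at most $a=|A:\cent Ah|$ subgroups. These subgroups are all conjugate, so $a$ does not depend on $h$; we put $a=0$ if there are none. We have $a\leq(\sqrt N+1)/2$. Indeed, if $a>1$ and $h\in T$, then $a$ is an odd divisor of $\sqrt{|F|}+1$. If $h\notin T$, then $|F|\leq\sqrt N$ and $a$ is an odd divisor of $|F|-1$.

Subgroups of kinds (iii) and (iv) are not normal, so (E1) applies to them. Counting $V^\#$ and dividing by $N-1$, we obtain
$$\frac{24}{25}(N+1)\leq
\begin{cases}
16+12a\leq22+6\sqrt N&\text{if }R\cong Q_8,\\
64+20a\leq74+10\sqrt N&\text{if }R\cong\SL_2(5).
\end{cases}$$
Hence $N\in\{25,49\}$ in the first case and $N\in\{49,121,169\}$ in the second. In particular $n=4$, and kind (ii) does not occur. We repeat the count for each $p$.

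If $p=5$, then $q=2$. Here $|H|$ divides $624$, $3$ divides $|H:A|$, and the odd number $|A|$ divides $24$. So $A=1$, and we get $26\leq2(3+6)$. If $p=7$, then $q=3$ and $50\leq2(1+10)$. If $p=11$, then $q=5$ and $122\leq2(1+6)$. All three inequalities are false.

So $p=13$, $R\cong\SL_2(5)$ and $170\leq2(1+10+15+10a)$, which gives $a>1$. As $|A|$ divides $168$ and $|M|$ is coprime to $30$, we conclude that $M=A\cong C_7$ and that (d) holds.

Conversely, the group $H$ in (d) has $15+70=85$ cyclic subgroups of order $4$, so $4$ divides every $|H(v)|$ by (E2). Also $|H(v)|$ divides $12$, and by (E1) the ten subgroups of order $3$ have at most $20\cdot168<13^4-1$ eigenvectors. So $|H(v):Z|=2$ for some $v$.
\end{proof}

\begin{rem}\label{existence}
All the exceptional types occur. A $p'$-subgroup of $\SL_2(p)$ acts fixed-point freely on $\F_p^2$. For $p\equiv1\pmod4$, the subgroups $Q_{2(p+1)}$ and $Q_{2(p-1)}$ give types (a) and (b), while $\SL_2(3)$, $O_1$ and $\SL_2(5)$ give all the columns in (c).

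For (d), induce to $H$ a faithful irreducible character of degree $2$ of $C_7\times\SL_2(5)$. The resulting representation is fixed-point free, as that subgroup contains all elements of prime order. Conjugation by an element outside it acts on the inducing character as the Frobenius automorphism at $13$ does: both invert the $7$th roots of unity and negate $\sqrt5$. So the reduction modulo $13$ is realizable on $\F_{13}^4$.
\end{rem}

\section{A proof of the Main Theorem}

The last ingredient concerns non-abelian kernels. We write $\gamma_i(P)$ for the terms of the lower central series of $P$.

\begin{lemma}\label{camina}
Let $P$ be a non-abelian Sylow $p$-subgroup of $K$. Suppose that some $h\in Z$ of prime order lies in $H(x)$ for every $x\in P\setminus P'$. Then $P$ is a Camina group.
\end{lemma}

\begin{proof}
Let $q=|h|$. There is $j\in\Gamma_p$ of order $q$, and hence of order $q$ modulo $p$, such that $h$ acts on $P/P'$ as the $j$th power map. It acts on $\gamma_i(P)/\gamma_{i+1}(P)$ as the $j^i$th power map, so the class of $P$ is less than $q$.

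Consider $\sigma=(h,j^{-1})\in H\times\Gamma_p$, which has order $q$. For $2\leq i<q$ it acts on the central section $\gamma_i(P)/\gamma_{i+1}(P)$ as the $j^{i-1}$th power map, and so it fixes no non-trivial character of that section. Every non-linear $\theta\in\Irr(P)$ restricts on some such $\gamma_i(P)$ to a multiple of one of these characters. Hence $\sigma$ fixes at most $|P:P'|$ irreducible characters, and thus at most $|P:P'|$ classes.

If $x\in P\setminus P'$, then $x^h$ is $P$-conjugate to $x^l$ for some $l$, and $l\equiv j\pmod p$. So $\sigma$ acts on the $\Gamma$-orbit of the class of $x$ as the $p$-element $lj^{-1}$ of $\Gamma_p$ does. Since $\sigma^q=1$, it fixes this class. It fixes the trivial class too, so there are at most $|P:P'|-1$ classes outside $P'$. Each non-trivial coset of $P'$ is therefore a single class.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $|K|$ is even, then $z=\eps=\eps'=1$ and Proposition~\ref{reduction} gives everything. So let $|K|$ be odd. Then $G$, $H$ and $K$ are balanced, and we may work with classes.

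Suppose that $K$ is abelian of exponent $e$. By Proposition~\ref{nonminimal} and Theorem~\ref{minimal} we have $s(G)=\eps z$, and by \eqref{degree} the largest value of $d_G(x)$ on $K$ is $\phi(e)/(\eps'z)$. Both formulas follow from \eqref{split} and Proposition~\ref{reduction}. This completes the proof of (2), since $K$ is abelian when $|H|$ is even.

Now let $K$ be non-abelian, so that $|H|$ is odd and $\eps=1$. By Proposition~\ref{reduction} it suffices to show that $s(G)=z$ if every Sylow subgroup of $K$ is abelian or a Camina group, and that $s(G)=1$ otherwise. Since $H(x)\leq H(xK')$ for $x\notin K'$, the number $s(G)$ divides $s(G/K')$. By the abelian case, $s(G/K')=z$ unless $G/K'$ is exceptional of type (a), and in any event its prime divisors divide $z$.

Suppose that a prime $q$ divides $s(G)$. Then $Z$ contains an element $h$ of order $q$. As $h$ is central and the Sylow $q$-subgroups are cyclic, $\gen h$ is the only subgroup of order $q$ of $H$. So $h$ lies in every $H(x)$, and by Lemma~\ref{camina} all non-abelian Sylow subgroups of $K$ are Camina groups.

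Conversely, assume the latter condition. A Camina $p$-group $P$ has class at most $3$ by \cite{DS}. If the class is $3$, the conjugacy class of each $x\in P'\setminus\gamma_3(P)$ is $x\gamma_3(P)$, by \cite[Theorem 5.2]{Mac}. So in every Sylow subgroup $P$ of $K$, the class of $x\in\gamma_i(P)\setminus\gamma_{i+1}(P)$ is $x\gamma_{i+1}(P)$. Since $Z$ acts by power maps on the lower central factors, it lies in $H(x)$ for all $x\in K^\#$. Thus $z$ divides $s(G)$.

It remains to see that $G/K'$ is not of type (a). If it were, $K$ would be a Camina $p$-group with $|K:K'|=p^n$, where $n$ is the order of $p$ modulo $|A|$. As $A$ acts fixed-point freely on $K'/\gamma_3(K)$, this section would have order at least $p^n$. But commutation with any $x\notin K'$ maps $K/K'$ onto $K'/\gamma_3(K)$ with non-trivial kernel, a contradiction.
\end{proof}

\begin{rem}\label{finite}
Fix $k$ and suppose $d(G)\leq k$. The abelian group $H/\cent HA$ is generated by two elements, and its exponent $f$ satisfies $\phi(f)\leq k$. Moreover $\phi(|A|)\leq k|H:\cent HA|$ by Proposition~\ref{complement}, and $|\cent HA:A|\leq240$ by Lemma~\ref{structure}. So $|H|$ is bounded in terms of $k$. If $K$ is abelian of exponent $e$, then $\phi(e)\leq k|H|$. An irreducible $H$-module has dimension at most $|H|$, so only finitely many exceptional groups satisfy $d(G)\leq k$.
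\end{rem}

\begin{proof}[Proof of Corollary B]
By Proposition~\ref{three} we may assume that $H$ is $C_3$ or is listed in (1).

Let $|H|$ be even. The Main Theorem says that $d(G)\leq3$ if and only if $\phi(e)\leq3\eps'z$. This holds in case (i), since $z\geq 2$, so assume $e\notin\{3,5,7,9\}$. The centres of the listed groups show that $z\in\{2,4,6\}$, and every prime divisor of $e$ is congruent to $1$ modulo $z$. Hence $\phi(e)\leq3z$ holds exactly in case (ii).

We are left with the exceptional groups with $p>7$. In type (a), $H/A$ has exponent $2$, so $\delta=2$ and $|H|$ is divisible by the odd number $(p^{n/2}+1)/2\geq7$. Then $H$ is $Q_{28}$ or $Q_{36}$, and $p-1\leq12$ leaves only $C_{13}^2\rtimes Q_{28}$. In type (b), $H$ has an element of order $p^{n/2}-1$, a multiple of $4$ that is at least $12$. This forces $p^n=13^2$ and, as $|H|$ divides $168$, $H\cong Q_{24}$. In type (c) we have $z=2$, and $p-1\leq6\eps'$ selects the primes $13$, $11$ and $19$. The complement of type (d) is not in the list. We obtain the five groups in (iii), and each of them satisfies the inequality.

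Let $H\cong C_3$. If $|K|$ is even, the condition is $m(K)\leq3$. A Sylow subgroup for a prime $p\geq5$ contributes a factor divisible by $p-1$, so $K$ is a $2$-group. Its fields of values are cyclotomic by the proof of Lemma~\ref{criteria}(3), and we get (2).

If $|K|$ is odd, no non-trivial irreducible character of $G$ is real, so $d(G)\leq3$ is equivalent to $m(G)=2$. By the Main Theorem, this means that $z=3$ and that $K$ is an abelian or Camina $7$-group with $m(K)=6$. The last equality certainly holds if $K$ has exponent $7$. Conversely, it makes $K/K'$ elementary abelian, and hence $K'$ too, because $K$ has class at most $2$. Then $x\mapsto x^7$ induces an $H$-homomorphism $K/K'\to K'$. A generator of $H$ acts on these two groups by different scalars $j$ and $j^2$, so this map is trivial and $K$ has exponent $7$. This gives (3).
\end{proof}

\begin{rem}
Among the groups in Corollary B(1), those with $d(G)\leq2$ have $H\notin\{Q_{28},Q_{36},O_2\}$ and fall into three cases: $e\in\{3,5\}$; or $z=6$ and $e\in\{7,13\}$; or $G$ is one of $C_7^2\rtimes\SL_2(3)$, $C_7^2\rtimes O_1$, $C_{11}^2\rtimes\SL_2(5)$. This recovers the list in part (1) of the Main Theorem of \cite{PV}.
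\end{rem}

\end{document}
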